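# Sharp local lemmas for dependency digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lovász local lemma concerns events of probability at most $p$, each mutually independent of all but $d$ of the others. When dependence is a symmetric relation, Shearer showed that the threshold for avoiding such events is $p=(d-1)^{d-1}/d^d$. Scott and Sokal asked for a counterpart of his theory for directed graphs. We first prove that the directed local lemma remains true when probabilities are replaced by odds, and that under the lopsided hypothesis this gives the best criterion valid for all lifts of a digraph. In particular, the sharp lopsided threshold for out-degree $d\ge2$ is $(d-1)^{d-1}/\{d^d+(d-1)^{d-1}\}$, and $epd\le 1$ suffices without symmetry. Under exact independence, the threshold $f(d)$ lies strictly between this value and Shearer's, and $1/f(d)=ed+1-e/2+O(d^{-1/2})$. Thus Shearer's bound is false for digraphs, and the ordinary and lopsided lemmas have different thresholds.

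## 1. Introduction

Let $(A_v)_{v\in V}$ be a finite family of events. A directed graph on $V$ is a *dependency digraph* for the family if each $A_v$ is independent of the $\sigma$-algebra generated by those $A_u$, $u\ne v$, for which there is no arc $v\to u$. We call the family *avoidable* if, with positive probability, none of its events occurs. In its textbook form, the local lemma of Erdős and Lovász (1975) says that a family is avoidable if all probabilities are at most $p$, all out-degrees are at most $d$, and $ep(d+1)\le1$ [Spencer (1977), Alon and Spencer (2016)].

The *lopsided* local lemma assumes less: it requires only that $A_v$ have probability at most $p$ conditional on the non-occurrence of any collection of its non-neighbors [Erdős and Spencer (1991), Albert, Frieze and Reed (1995)]. Let $f(d)$ be the supremum of the values of $p$ that guarantee avoidability for dependency digraphs of out-degree at most $d$, and let $f_{\rm lop}(d)$ be the corresponding lopsided quantity. The problem of finding the best constant goes back to Spencer (1977).

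For *undirected* graphs, Shearer (1985) found the exact criterion for avoidability, and showed that for maximum degree $d\ge2$ the threshold is
$$s(d)\equiv\frac{(d-1)^{d-1}}{d^d}.$$
The ordinary and lopsided hypotheses then give the same answer [Scott and Sokal (2005)]. Shearer's value is sometimes quoted with no assumption of symmetry [e.g., Sason (2026), Theorem 3], but his proof uses that assumption, and Scott and Sokal (2005), Section 4, ask for an analogue for digraphs.

Directed dependence also arises in algorithmic work [Achlioptas and Iliopoulos (2016), Kirousis, Livieratos and Psaromiligkos (2020)]. One can apply Shearer's criterion after forgetting the directions, but the resulting degrees are not bounded in terms of $d$. To our knowledge, the best available bounds are those of Spencer and Shearer:
$$s(d+1)\le f_{\rm lop}(d)\le f(d)\le s(d).$$

We prove that for every $d\geq2$,
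$$f_{\rm lop}(d)=\ell(d)\equiv\frac{s(d)}{1+s(d)},\qquad \ell(d)<f(d)<s(d),$$
and that $1/f(d)-1/\ell(d)\to0$ as $d\to\infty$. The first few values are as follows.

| $d$ | Spencer's bound $s(d+1)$ | $f_{\rm lop}(d)$ | Our upper bound on $f(d)$ | Shearer's value $s(d)$ |
|---|---|---|---|---|
| 2 | 0.1481 | 0.2000 | 0.2314 | 0.2500 |
| 3 | 0.1055 | 0.1290 | 0.1447 | 0.1481 |
| 4 | 0.0819 | 0.0954 | 0.1028 | 0.1055 |
| 5 | 0.0670 | 0.0757 | 0.0799 | 0.0819 |

The formula for $f_{\rm lop}$ is a special case of a criterion that allows unequal probabilities. For undirected graphs this criterion is known: it is the "improved Dobrushin" condition of Fernández and Procacci (2007), and follows from the cluster expansion lemma of Bissacot et al. (2011). Harvey and Vondrák (2017) obtain the value $\ell(d)$ in this way. In that setting the condition is not optimal. We show that it survives the loss of symmetry, and that it then becomes optimal.

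Section 2 fixes notation. In Section 3 we study hidden binary variables on trees, which underlie all our counterexamples. Section 4 establishes the criterion and its optimality. In Section 5 we construct counterexamples to Shearer's bound with exact independence, and Section 6 draws the consequences for $f(d)$. Section 7 lists what remains open. Two longer proofs are given in the Appendix.

## 2. Digraphs and dependence conditions

Digraphs are finite and have no loops; both $u\to v$ and $v\to u$ may be present. We write $N(v)=\{u: v\to u\}$ and $N[v]=N(v)\cup\{v\}$, and abbreviate $S\setminus\{v\}$ to $S-v$. Throughout, $d\ge2$.

For $S\subseteq V$, let $G(S)$ be the event that no $A_v$ with $v\in S$ occurs, and let $Z(S)=P(G(S))$. Thus $Z(\varnothing)=1$, and the family is avoidable when $Z(V)>0$.

**Definition 2.1.** Let $D$ be a digraph on $V$, and $\mathbf p\in(0,1)^V$. A family of events satisfies the *lopsided condition* for $(D,\mathbf p)$ if
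$$P(A_v\cap G(S))\le p_vZ(S)\qquad\text{for all } v\in V,\ S\subseteq V\setminus N[v].$$

This holds whenever $D$ is a dependency digraph and $P(A_v)\le p_v$. In terms of the odds $\lambda_v\equiv p_v/(1-p_v)$, the inequality reads
$$P(A_v\cap G(S))\le\lambda_vZ(S\cup\{v\}).\tag{1}$$

**Example 2.2.** Give each vertex an independent uniform color from a set of $k$ colors. Let each vertex guess its own color from those of its in-neighbors, and let $A_v$ be the event that $v$ is right. Given all the other colors, $A_v$ has probability $1/k$, and the events outside $N[v]$ do not involve the color of $v$. Hence $D$ is a dependency digraph, however large its in-degrees.

We record two elementary facts.

**Proposition 2.3.**

(i) $s(d)=\max_{r>0}(r-1)/r^d=\max_{0\le q\le1}q(1-q)^{d-1}$. *The first maximum is attained at $r=d/(d-1)$. The second function increases strictly up to its maximum at $q=1/d$.*

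(ii) $1/\ell(d)<ed+1-e/2<ed$, *and* $1/\ell(d)=ed+1-e/2+O(1/d)$.

*Proof.* Part (i) follows by differentiation. For (ii), we have $1/\ell(d)=1+1/s(d)$ and
$$\frac1{s(d)}=ed\,\exp\Bigl(-\sum_{j\ge1}\frac1{j(j+1)d^j}\Bigr).$$
The sum is $1/(2d)+O(d^{-2})$. It exceeds $-\log(1-1/(2d))$, because $j+1\le2^j$ with strict inequality for $j\geq2$. ∎

## 3. Hidden variables on trees

Our counterexamples are built from independent binary variables on a rooted tree, which are observed only indirectly. We will need to know that some leaf very probably has the value 1, *whatever* is observed. This section gives a sufficient condition.

**Definition 3.1.** A *scheme* consists of a finite set of *types* and, for each type $a$:

- a nonempty finite list $\operatorname{ch}(a)$ of types, with repetition allowed;
- a number $\theta_a\in(0,1)$;
- probability distributions $K_a(\cdot\mid i,j)$, for $i,j\in\{0,1\}$, on a finite alphabet with a distinguished symbol $0$.

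Every type must be reachable from every other by following the lists, and some list must have length at least two. We also require:

(K1) $K_a(0\mid0,1)=0<K_a(0\mid0,0)$;

(K2) $K_a(o\mid1,j)>0$ for all $o$ and $j$;

(K3) if $o\ne0$ and $K_a(o\mid0,0)>0$, then $K_a(o\mid0,1)>0$.

Suppose there are $m$ types, and fix types $a_0,b_0$. For $L\ge1$, define a tree $T_L$ as follows. The root $\rho$ has type $a_0$. A vertex of type $a$ and depth less than $L$ has one child for each entry of $\operatorname{ch}(a)$. Below each vertex of depth $L$ we attach a single path, of length less than $m$ and possibly zero, which follows the lists and ends in type $b_0$. Thus all leaves have type $b_0$. We write $\operatorname{pa}(v)$ for the parent of $v$, and $\theta_v,K_v$ for the quantities attached to its type.

Let $Y_v$, $v\in T_L$, be independent binary variables, with $P(Y_v=1)=\theta_v$ for $v\ne\rho$. At the root let $P(Y_\rho=1)=\theta_*$, an arbitrary fixed number in $(0,1)$. Given $Y$, draw independent *observations*
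$$O_v\sim K_v(\cdot\mid Y_{\operatorname{pa}(v)},Y_v),\qquad v\ne\rho.$$
Let $E$ be the event that $Y$ vanishes at every leaf. By (K1), a change from 0 at a parent to 1 at its child always produces a nonzero observation. Hence
$$P(O=0,\ Y_\rho=0,\ E^c)=0.\tag{2}$$

**Definition 3.2.** For a nonnegative vector $r$ indexed by types, let
$$\Phi_a(r)\equiv\frac{(1-\theta_a)K_a(0\mid1,0)+\theta_aK_a(0\mid1,1)\prod_{b\in\operatorname{ch}(a)}r_b}{(1-\theta_a)K_a(0\mid0,0)}.$$
The scheme is *explosive* if the iterates $\Phi^n(0)$ are unbounded.

The map $\Phi$ propagates likelihood ratios in favor of the value 1 through a vertex at which 0 is observed. It is monotone, so the iterates $\Phi^n(0)$ increase. If the scheme is not explosive, they converge to a fixed point.

**Example 3.3.** Take the alphabet $\{0,1\}$, with $K_a(1\mid0,j)=j$ and $K_a(1\mid1,j)=\eta\in(0,1)$. Then (K1)–(K3) hold, and
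$$\Phi_a(r)=(1-\eta)\Bigl(1+\frac{\theta_a}{1-\theta_a}\prod_{b\in\operatorname{ch}(a)}r_b\Bigr).$$
For small $\eta$, this is a perturbation of $O_v=Y_v(1-Y_{\operatorname{pa}(v)})$. Indicators of that form are a familiar way to realize Shearer's extremal measure on a path; see, for example, Mathieu and Temmel (2012).

**Lemma 3.4.** *For an explosive scheme,*
$$\max_o P(E\mid O=o)\longrightarrow0\qquad\text{as } L\to\infty,$$
*where the maximum is over all $o$ of positive probability.*

The proof is in the Appendix. Informally, many levels of zero observations are strong evidence for the value 1 above them, while a nonzero observation is a place where the value 1 may arise afresh. In either case the opportunities for a 1 to reach a leaf multiply as we descend.

## 4. The odds criterion

**Definition 4.1.** The pair $(D,\mathbf p)$ satisfies the *odds criterion* if there are $x_v\in[0,1)$ such that
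$$\frac{p_v}{1-p_v}\le\frac{x_v}{1-x_v}\prod_{u\in N(v)}(1-x_u)\qquad\text{for all }v\in V.$$
Equivalently, with $r_v=1/(1-x_v)\in[1,\infty)$,
$$r_v\ge1+\lambda_v\prod_{u\in N(v)}r_u.\tag{3}$$

The classical condition $p_v\le x_v\prod_{u\in N(v)}(1-x_u)$ implies $p_v\le x_v$, and therefore implies the odds criterion. The weaker assumption gives the same conclusion.

**Theorem 4.2.** *Suppose a family satisfies the lopsided condition for $(D,\mathbf p)$, and the odds criterion holds. Then $Z(S)\ge(1-x_v)Z(S-v)$ whenever $v\in S\subseteq V$. In particular,*
$$Z(V)\ge\prod_{v\in V}(1-x_v)>0.$$

*Proof.* We use induction on $|S|$. Choose $v\in S$ to maximize $Z(S-v)/r_v$, and call the maximum $M$. It suffices to show that $Z(S)\ge M$.

Let $B=N(v)\cap S$. If $B$ is empty, then by (3),
$$Z(S)\ge(1-p_v)Z(S-v)=\frac{r_vM}{1+\lambda_v}\ge M.$$
Otherwise, take $u\in B$. By the induction hypothesis for subsets of $S-u$, and then the choice of $M$,
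$$Z(S\setminus B)\le Z(S-u)\prod_{t\in B-u}r_t\le M\prod_{t\in B}r_t.$$
On the other hand, (1) gives
$$Z(S-v)-Z(S)\le P\bigl(A_v\cap G(S\setminus N[v])\bigr)\le\lambda_vZ(S\setminus B).$$
Therefore $Z(S)\ge M\bigl(r_v-\lambda_v\prod_{t\in B}r_t\bigr)\ge M$. ∎

Like the classical condition, the odds criterion compares each vertex only with its out-neighbors. Conditions of this kind pass to any digraph with the same local structure, in the following sense.

**Definition 4.3.** A *lift* of $(D,\mathbf p)$ is a pair $(D',\mathbf p')$ together with a map $\varphi$ from the vertices of $D'$ to those of $D$. For each vertex $v$ of $D'$, we require that $p'_v=p_{\varphi(v)}$ and that $\varphi$ map $N(v)$ injectively into $N(\varphi(v))$.

**Theorem 4.4.** *For any digraph $D$ and $\mathbf p\in(0,1)^V$, the following are equivalent:*

(i) *every strongly connected component of $D$ satisfies the odds criterion;*

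(ii) *every family satisfying the lopsided condition for a lift of $(D,\mathbf p)$ is avoidable.*

*Proof.* Assume (i). Order the components so that arcs between them go from earlier to later ones, and let $V_1,V_2,\ldots$ be their preimages in a lift. The digraph induced on $V_i$ satisfies the odds criterion, with the numbers $x_{\varphi(v)}$. If $G(V_1\cup\cdots\cup V_{i-1})$ has positive probability, then conditional on it the events in $V_i$ satisfy the lopsided condition for that induced digraph. Repeated application of Theorem 4.2 gives (ii).

Conversely, suppose (i) fails. A lift of a component is a lift of $D$, so we may assume that $D$ is strongly connected. It has at least two vertices, since a single vertex satisfies (3).

First let $D$ be a directed cycle $1\to2\to\cdots\to n\to1$. If $\prod_v\lambda_v<1$, then $r_v=1+\lambda_v+\lambda_v\lambda_{v+1}+\cdots$ solves (3). Hence $\prod_v\lambda_v\ge1$, and there is a positive probability vector $\pi$ with $\pi_v\le\lambda_v\pi_{v+1}$ for all $v$. Let the events $A_v$ partition the space, with probabilities $\pi_v$. They are unavoidable, and for $S\subseteq V\setminus N[v]$,
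$$P(A_v\cap G(S))=\pi_v\le p_v(\pi_v+\pi_{v+1})\le p_vZ(S).$$

Otherwise some vertex has out-degree at least two. Use the scheme of Example 3.3, with types $V$, lists $\operatorname{ch}(a)=N(a)$ and $\theta_a=p_a$. We claim that it is explosive for some $\eta\le\min_ap_a$.

If not, then for all small $\eta$ the map $\Phi$ has a fixed point $r^\eta$, whose coordinates are at least $1/2$. The fixed point equations give
$$r^\eta_a\ge c\,r^\eta_b\quad\text{for }b\in N(a),\qquad r^\eta_a\ge c\,r^\eta_br^\eta_{b'}\quad\text{for distinct }b,b'\in N(a),$$
where $c>0$ does not depend on $\eta$. By the first inequality and strong connectivity, the ratios between coordinates are uniformly bounded. The second then bounds the coordinates themselves. Any limit point of $r^\eta$ as $\eta\to0$ solves (3), a contradiction.

Fix such an $\eta$ and an arc $b_0\to a_0$ of $D$, and set $\theta_*=p_{a_0}/2$. By Lemma 3.4, we can choose $L$ so that $P(E\mid O)\le p_{a_0}/2$ almost surely. Direct the edges of $T_L$ away from the root, and add an arc from every leaf to the root. Mapping each vertex to its type makes this a lift of $(D,\mathbf p)$. Define
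$$A_v=\{O_v=1\}\quad(v\ne\rho),\qquad A_\rho=\{Y_\rho=1\}\cup E.$$
By (2), this family is unavoidable.

It remains to check the lopsided condition. For $v\ne\rho$, let $\mathcal F_v$ be generated by all $Y_t$ with $t\ne v$, and by all observations except those at $v$ and its children. It contains every $A_t$ with $t\notin N[v]$; note that $\rho\in N(v)$ if $v$ is a leaf. Since $Y_v$ is independent of $\mathcal F_v$, the probability $P(A_v\mid\mathcal F_v)$ equals $p'_v$ if $Y_{\operatorname{pa}(v)}=0$, and $\eta\le p'_v$ otherwise.

For the root, let $\mathcal F_\rho$ be generated by the observations at depth at least two. Then $Y_\rho$ is independent of $\mathcal F_\rho$, and
$$P(A_\rho\mid\mathcal F_\rho)\le\theta_*+P(E\mid\mathcal F_\rho)\le p_{a_0}.$$
Thus (ii) fails. ∎

**Corollary 4.5.** *Consider families satisfying the lopsided condition with all $p_v=p$ and all out-degrees at most $d$. If $p\le\ell(d)$, and in particular if $epd\le1$, then*
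$$Z(V)\ge(1-1/d)^{|V|}.$$
*If $p>\ell(d)$, some such family is unavoidable. Hence $f_{\rm lop}(d)=\ell(d)$.*

*Proof.* The inequality $p\le\ell(d)$ is equivalent to $\lambda\equiv p/(1-p)\le s(d)$. In that case $r_v=d/(d-1)$ solves (3), by Proposition 2.3, and Theorem 4.2 applies.

For the converse, take the complete digraph on $d+1$ vertices. The smallest coordinate $r$ of any solution of (3) satisfies $r\ge1+\lambda r^d$, which forces $\lambda\le s(d)$. So if $p>\ell(d)$, Theorem 4.4 gives an unavoidable family on a lift, and lifts have out-degree at most $d$. ∎

## 5. Counterexamples with exact independence

The events of Section 4 satisfy only inequalities. To obtain independence, we attach a companion event to a vertex $v$. Any missing probability of $A_v$ can then be placed inside the companion, where it does not affect the chance that neither event occurs.

**Theorem 5.1.** *We have $f(2)\le28/121$. For $d\ge3$, let $\xi_d$ be the solution in $(0,1/(d-1))$ of $\xi(1-\xi)^{d-2}=\ell(d-1)$. Then*
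$$f(d)\le(1-\xi_d)\,\ell(d-1).$$
*Each of these bounds is strictly smaller than $s(d)$.*

The proof uses two kinds of type. Fix $0<p\le q$ with $p+q<1$, and let $0<\eta<p$.

**Definition 5.2.** At a *paired* type, $\theta=p/(1-q)$ and the observation is a pair $(X,X^*)\in\{0,1\}^2$, with distinguished symbol $(0,0)$. Under $K(\cdot\mid0,j)$, the variable $X^*$ is Bernoulli$(q)$ and $X=j(1-X^*)$. Under $K(\cdot\mid1,j)$, the distribution is

| $(X,X^*)$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ |
|---|---|---|---|---|
| Probability | $1-q-\eta$ | $\eta$ | $q-p+\eta$ | $p-\eta$ |

At a *single* type, $\theta=p$ and the observation is $X\in\{0,1\}$, with
$$K(1\mid0,j)=j,\qquad K(1\mid1,1)=\eta,\qquad K(1\mid1,0)=\frac{p(1-\eta)}{1-p}.$$

Conditions (K1)–(K3) hold by inspection, as do two further properties.

(P1) For either value of $i$, if $j$ is Bernoulli$(\theta)$ and the observation is drawn from $K(\cdot\mid i,j)$, then $X$ has mean $p$.

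(P2) Summing $K(\cdot\mid i,j)$ over $X$ gives a result that does not depend on $(i,j)$. It is the Bernoulli$(q)$ distribution of $X^*$ at a paired type, and 1 at a single type.

Write
$$\alpha=1-\frac{\eta}{1-q},\qquad \nu=\frac{p}{1-q-p},\qquad \mu=\frac{(1-\eta)p}{1-p}.$$
With $\Pi=\prod_{b\in\operatorname{ch}(a)}r_b$, Definition 3.2 gives
$$\Phi_a(r)=\begin{cases}\alpha(1+\nu\Pi)&\text{if $a$ is paired},\\ 1+\mu(\Pi-1)&\text{if $a$ is single}.\end{cases}\tag{4}$$

**Lemma 5.3.** *Suppose an explosive scheme consists of paired types with at most $d-1$ children and single types with at most $d$ children, and that at least one type is paired. Then there is an unavoidable family with a dependency digraph of out-degree at most $d$, in which each event either has probability $p$, or has probability $q$ and out-degree one.*

*Proof.* Let the root have a paired type. Set $\theta_*=p/2$, and use Lemma 3.4 to choose $L$ with $P(E\mid O)\le p/2$ almost surely.

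We add an observation $(X_\rho,X_\rho^*)$ at the root. For a configuration $y$ of the hidden variables, let $I(y)$ be the indicator of $E$, and define weights
$$\begin{aligned}
R(1,0\mid y)&=(1-q)\max\{y_\rho,I(y)\}, & R(0,0\mid y)&=1-q-R(1,0\mid y),\\
R(1,1\mid y)&=p-(1-q)\{\theta_*+(1-\theta_*)I(y)\}, & R(0,1\mid y)&=q-R(1,1\mid y).
\end{aligned}$$
These depend on $y$ only at the root and the leaves. Summing them over $X_\rho$ gives the Bernoulli$(q)$ distribution, as in (P2). For fixed values at the leaves, the average of $R(1,0\mid y)+R(1,1\mid y)$ over $y_\rho$ is $p$, as in (P1). Define
$$Q(o_\rho,o)=\sum_yP(Y=y)\,R(o_\rho\mid y)\prod_{v\ne\rho}K_v(o_v\mid y_{\operatorname{pa}(v)},y_v).\tag{5}$$

The total mass of $Q$ is one. The only weight that can be negative is $R(1,1\mid y)$, and
$$\mathbb E\{R(1,1\mid Y)\mid O\}\ge p-\theta_*-P(E\mid O)\ge0.$$
Hence $Q$ is a probability distribution. Moreover, $R(0,0\mid y)$ vanishes unless $y_\rho=0$ and $I(y)=0$. So by (2), $Q$ gives no mass to the outcome in which all observations are zero.

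Under $Q$, let $A_v=\{X_v=1\}$ for $v\in T_L$. For each paired vertex $v$, add a vertex $v^*$ with event $A_{v^*}=\{X_v^*=1\}$. This family is unavoidable. Draw arcs from parents to children, from leaves to the root, and in both directions between $v$ and $v^*$. The out-degrees are as required, and we must check that this is a dependency digraph.

Summing (5) over $X_v$ replaces the factor at a paired vertex $v$ by the Bernoulli$(q)$ weight of $X_v^*$. Therefore $A_{v^*}$ has probability $q$, and is mutually independent of all events other than $A_v$.

Now take $v\in T_L$. Fix the indicators of all events outside $N[v]$, and fix $y_t$ for every $t\ne v$. Multiply the summand of (5) by $X_v-p$, and sum over the remaining variables. The factors involving $y_v$ are its prior probability, the factor at $v$, and the factors at the out-neighbors $t\in T_L$ of $v$. These out-neighbors are the children of $v$, or the root if $v$ is a leaf. Summing over $X_t$ removes $y_v$ from each of their factors, by (P2). The remaining sum over $y_v$ and the observation at $v$ is zero, by (P1).

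It follows that $X_v-p$ has conditional mean zero under $Q$, given the events outside $N[v]$. Thus $A_v$ has probability $p$ and is mutually independent of those events. ∎

We next reduce the probabilities of the companions from $q$ to $p$, using the tree recursion of Shearer (1985). Suppose $p=\bar q(1-\bar q)^{d-1}$ with $0<\bar q\le1/d$, and set
$$q_0=p,\qquad q_{n+1}=\frac{p}{(1-q_n)^{d-1}}.$$
This sequence is increasing and bounded by $\bar q$. By Proposition 2.3(i), its limit is $\bar q$.

**Lemma 5.4.** *If the hypothesis of Lemma 5.3 holds with $q=q_n$ for some $n$, then $f(d)\le p$.*

*Proof.* Start with the family of Lemma 5.3. Let $A_w$ have out-degree one and probability $q_j$, with $j\ge1$. Add events $B_1,\ldots,B_{d-1}$ of probability $q_{j-1}$, independent of each other and of the existing family. Join each to $w$ in both directions, and replace $A_w$ by
$$A_w'=A_w\setminus(B_1\cup\cdots\cup B_{d-1}).$$
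The family remains unavoidable. The event $A'_w$ has out-degree $d$ and probability $q_j(1-q_{j-1})^{d-1}=p$.

We still have a dependency digraph. Each $B_i$ is mutually independent of all events other than $A'_w$, and $A'_w$ is mutually independent of the old events outside $N[w]$. Any other event $A_t$ is independent of the $\sigma$-algebra generated by the $B_i$ and the old events outside $N[t]$. This $\sigma$-algebra contains $A'_w$ if $w\notin N(t)$.

After finitely many such steps, every event has probability $q_0=p$. ∎

*Proof of Theorem 5.1.* Let $d\ge3$ and $k=d-1$, and write $\xi_d=(1-t)/k$ with $0<t<1$. Dividing the equation for $\xi_d$ by $s(k)$ gives
$$1-\ell(k)=(1-t)\Bigl(1+\frac t{k-1}\Bigr)^{k-1}.$$
The right-hand side is at least $1-t^2$, and at most $(1-t)e^t\le1-t^2/2$. Hence
$$\ell(k)\le t^2\le2\ell(k).\tag{6}$$
Since $\ell(k)>1/(ek)>1/d^2$, we have $t>1/d$, and so $\xi_d<1/d$. Consequently,
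$$(1-\xi_d)\ell(k)=\xi_d(1-\xi_d)^{d-1}<s(d).$$

Take $\bar q\in(\xi_d,1/d)$ and $p=\bar q(1-\bar q)^{d-1}$. Then $p/(1-\bar q)>\ell(k)$. For $q=q_n$ with $n$ large, we therefore have $p/(1-q)>\ell(k)$, which is equivalent to $\nu>s(k)$. Choose $\eta$ so small that $\nu\alpha^k>s(k)$.

Consider the scheme with one paired type having $k$ children. By (4), a fixed point $\alpha r$ of $\Phi$ would satisfy $\nu\alpha^k=(r-1)/r^k\le s(k)$. So the scheme is explosive, and Lemma 5.4 gives $f(d)\le p$. Letting $\bar q\downarrow\xi_d$ proves the bound.

For $d=2$, take $\bar q=4/11$, so that $p=28/121<1/4$. A paired type with one child, and a single type with two children of the same type, give the respective maps
$$\phi_1(r)=\alpha(1+\nu r),\qquad\phi_2(r)=1+\mu(r^2-1).$$
As $q\to\bar q$ and $\eta\to0$, we have
$$\alpha\nu\to\frac47,\qquad\frac{\alpha}{1-\alpha\nu}\to\frac73,\qquad\frac1\mu-1\to\frac{65}{28}<\frac73.$$
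We may thus fix $q=q_n$, $\eta$ and $r_*$ with
$$1<\frac1\mu-1<r_*<\frac\alpha{1-\alpha\nu}.$$
Choose $n_1$ so that $\phi_1^{n_1}(0)\ge r_*$. On $[r_*,\infty)$, the ratio $\phi_2(r)/r=(1-\mu)/r+\mu r$ is increasing, and its value $\gamma$ at $r_*$ exceeds one. Choose $n_2$ with $\gamma^{n_2}(\alpha\nu)^{n_1}\ge2$. Then $F=\phi_2^{n_2}\circ\phi_1^{n_1}$ satisfies $F(r)\ge\max\{r_*,2r\}$ for all $r\ge0$.

Arrange $n_1+n_2$ types in a cycle. The first $n_2$ are single, each with two children of the next type. The others are paired, each with one child of the next type. The first coordinate of $\Phi^{j(n_1+n_2)}(0)$ is $F^j(0)$, which tends to infinity. So the scheme is explosive, and Lemma 5.4 applies. ∎

## 6. The threshold for dependency digraphs

Section 5 shows that $f(d)$ is smaller than the undirected threshold. It does not fall as far as the lopsided one.

**Lemma 6.1.** *For every $d\ge2$, $f(d)>\ell(d)$.*

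The proof is in the Appendix. It shows that an unavoidable family with $p$ close to $\ell(d)$ must have an arc $v\to u$ that lies on no short directed cycle, and for which $A_v$ and $A_u$ are nearly disjoint after suitable conditioning. This turns out to contradict the independence hypothesis for $A_u$.

**Theorem 6.2.** *For every $d\ge2$,*
$$f_{\rm lop}(d)=\frac{(d-1)^{d-1}}{d^d+(d-1)^{d-1}}<f(d)<\frac{(d-1)^{d-1}}{d^d}.$$
*Moreover, as $d\to\infty$,*
$$\frac1{f(d)}=ed+1-\frac e2+O(d^{-1/2}).$$

*Proof.* The first statement combines Corollary 4.5, Lemma 6.1 and Theorem 5.1. For the second, put $k=d-1$. By (6), $\xi_d=1/k+O(k^{-3/2})$. Theorem 5.1 and Proposition 2.3(ii) then give
$$\frac1{f(d)}\ge\frac{1+\xi_d}{\ell(k)}=\Bigl(ek+1-\frac e2\Bigr)+e+O(k^{-1/2}).$$
In the other direction, $1/f(d)\le1/\ell(d)<ed+1-e/2$. ∎

**Remark 6.3.** The reciprocal of Shearer's value is $ed-e/2+o(1)$, and that of Spencer's bound is $ed+e/2+o(1)$. Theorem 6.2 locates $1/f(d)$ within this interval: in the limit, dropping symmetry adds exactly 1 to the reciprocal of the threshold.

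## 7. Discussion

Under the lopsided hypothesis, Theorem 4.4 answers the question of Scott and Sokal for criteria that are preserved by lifts, and hence for criteria stated in terms of the maximum out-degree. It does not describe the exact region for an individual digraph, which may be larger because of its particular cycles.

Under exact independence, we have determined $1/f(d)$ only up to an error that vanishes as $d$ grows. The value of $f(d)$ for fixed $d\ge2$ remains open, and we do not expect the bounds in Theorem 5.1 to be exact. Finally, the roots of our trees have very large in-degree. It would be interesting to know how the thresholds change if in-degrees are also at most $d$.

## Appendix: Technical proofs

### Proof of Lemma 3.4

Every coordinate of $\Phi^n(0)$ tends to infinity. Indeed, $\Phi(0)$ is strictly positive, so if $b\in\operatorname{ch}(a)$, then for $n\ge1$ the coordinate $\Phi^{n+1}_a(0)$ is at least a fixed positive multiple of $\Phi^n_b(0)$. Unboundedness therefore passes from one type to all types.

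Let $c\in(0,1)$ be a lower bound for $\theta_*$, $1-\theta_*$, all $\theta_a$ and $1-\theta_a$, and all nonzero values of the $K_a$. Let $\Delta$ be the greatest length of a list, and set $C=2c^{-\Delta-2}$. These constants do not depend on $L$ or on the observations.

Fix $o$. Let $w_v(i)$ be the probability of the observations in the subtree rooted at $v$, including $o_v$, given $Y_{\operatorname{pa}(v)}=i$. Then
$$w_v(i)=\sum_{j=0}^1P(Y_v=j)K_v(o_v\mid i,j)\prod_{t:\operatorname{pa}(t)=v}w_t(j).\tag{7}$$
At the root, we replace $K_v$ by 1 and ignore $i$. By (K2),
$$w_v(1)>0\qquad\text{and}\qquad w_v(1)\ge c\,w_v(0).\tag{8}$$

Suppose that $v\neq\rho$ has type $a$, that $o$ vanishes on the top $k$ levels of its subtree, and that these levels have depth less than $L$. Then (7), (K1) and induction on $k$ give
$$w_v(1)\ge\Phi^k_a(0)\,w_v(0).\tag{9}$$

Call $(v,i)$ *open* if $v=\rho$ or $K_v(o_v\mid i,1)>0$. By (K2), $(v,1)$ is always open. By (K3), if $o_v\ne0$, then $(v,i)$ is open whenever $w_v(i)>0$.

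For an open pair, let $P_{v,i}$ be the distribution of $Y$ on the subtree at $v$, given $Y_{\operatorname{pa}(v)}=i$ and the observations in that subtree. Let $\psi(v,i)$ be the probability under $P_{v,i}$ that all leaves of the subtree have value 0. At the root, this is $P(E\mid O=o)$. By the product form of the model, disjoint subtrees are conditionally independent given the observations and the hidden values outside them, and each has the corresponding distribution $P_{v,i}$.

*A bound along a path.* Let $(v,i)$ be open, and let $v=v_0,\ldots,v_n=z$ be a descending path. We claim that
$$\frac{P_{v,i}(Y_z=0)}{P_{v,i}(Y_z=1)}\le C^{n+1}\prod_{t:\operatorname{pa}(t)=z}\frac{w_t(0)}{w_t(1)}.\tag{10}$$
The weight of an assignment $(y_0,\ldots,y_n)$ to the path is a product of $n+1$ prior probabilities, $n+1$ values of the kernels, and a factor $w_t(y_j)$ for each child $t$ of $v_j$ off the path. For the all-ones assignment, the first $2(n+1)$ factors are each at least $c$, by openness and (K2).

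Compare any assignment having $y_n=0$ with the all-ones assignment. By (8), each off-path child of $v_0,\ldots,v_{n-1}$ contributes at most $1/c$ to the ratio of weights. There are at most $\Delta n$ such children. The children of $z$ contribute the product in (10). Summing over the $2^n$ assignments proves the claim.

*A recursive inequality.* Fix $\kappa\in(0,1/3)$, and let $\Gamma(x)=\kappa+(1-\kappa)x^2$. Choose $k$ with
$$C^mc^{-\Delta}\le\kappa\min_a\Phi_a^k(0),$$
and put $H=m+k$. Let $(v,i)$ be open, with $v$ of depth at most $L-H$. Suppose that $\psi\le x\le1$ at all open pairs lying between 1 and $H$ levels below $v$. We claim that
$$\psi(v,i)\le\Gamma(x).\tag{11}$$

Let $z$ be the first vertex at or below $v$ with at least two children. Its distance from $v$ is less than $m$, since otherwise the types with one child would contain a cycle from which no other type is reachable. Take two children $t_1,t_2$ of $z$.

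Suppose first that each of their subtrees has a nonzero observation in its top $k$ levels, at $t_1'$ and $t_2'$ respectively. Condition on the hidden values outside the subtrees at $t'_1$ and $t'_2$. The two resulting pairs are almost surely open, so $\psi(v,i)\le x^2\le\Gamma(x)$.

Otherwise, (9) applies to $t_1$ or $t_2$. Using (8) for the other children of $z$, we obtain $P_{v,i}(Y_z=0)\le\kappa$ from (10). Since $(t_1,1)$ and $(t_2,1)$ are open,
$$\psi(v,i)\le P_{v,i}(Y_z=0)+P_{v,i}(Y_z=1)\,x^2\le\Gamma(x).$$
This proves (11).

*Conclusion.* A vertex with depth in $(L-H,L]$ has a leaf below it at distance less than $H+m$. Applying (10) with $z$ equal to that leaf shows that, at open pairs of these depths,
$$\psi\le\beta\equiv\frac{C^{H+m}}{1+C^{H+m}}\in(1/2,1).$$
The fixed points of $\Gamma$ are $\kappa/(1-\kappa)<1/2$ and 1. Hence $\Gamma(\beta)\le\beta$ and $\Gamma^n(\beta)\to\kappa/(1-\kappa)$.

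By (11) and induction toward the root, $\psi\le\beta$ at all open pairs of depth at most $L$. A further induction on $n$ gives $\psi\le\Gamma^n(\beta)$ at open pairs of depth at most $L-nH$. Since $H$ and $\beta$ do not depend on $o$ or $L$,
$$\limsup_{L\to\infty}\ \max_oP(E\mid O=o)\le\frac\kappa{1-\kappa}.$$
As $\kappa$ is arbitrarily small, the lemma follows. ∎

### Proof of Lemma 6.1

Consider a random walk started at $d$, which steps by $-1$ with probability $1-1/d$ and by $d-1$ with probability $1/d$. Its steps have mean zero, so the probability $\tau_T$ that it stays positive up to time $T$ tends to zero. Choose $T$ with $2\tau_T<\ell(d)/(4d)$, and then $\varepsilon>0$ with
$$\varepsilon d^{T+5}<1,\qquad(1+\varepsilon)^T(\varepsilon+2\tau_T)<\frac{\ell(d)}{4d}.\tag{12}$$
Define $p>\ell(d)$ by $\lambda\equiv p/(1-p)=(1+\varepsilon)s(d)$. We show that $f(d)\ge p$.

Suppose that some unavoidable family has probabilities at most $p$ and a dependency digraph of out-degree at most $d$. By adding independent events and arcs, we may assume that all out-degrees equal $d$. By taking the union of each event with a new independent event, we may assume that all probabilities equal $p$.

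Let $r=d/(d-1)$, so that $\lambda r^{d-1}=(1+\varepsilon)/d$. Write $W(U)=Z(V\setminus U)$. Let $U_0$ maximize $r^{-|U|}W(U)$, and set
$$h(U)=\frac{r^{-|U|}W(U)}{r^{-|U_0|}W(U_0)}\in[0,1].$$
The set $U_0$ is nonempty, since $W(\varnothing)=0$ and $W(V)=1$.

For $v\in U$, call $U^v\equiv(U\cup N(v))-v$ the *expansion* of $U$ at $v$. Independence gives equality in (1), and so
$$W(U)+J(U,v)=W(U-v)+\lambda W(U^v),\tag{13}$$
where
$$J(U,v)=P\bigl(A_v\cap G(V\setminus(U\cup N(v)))\bigr)-P\bigl(A_v\cap G(V\setminus U)\bigr)\ge0.$$
With $k=|N(v)\cap U|$, equation (13) implies
$$h(U)\le\Bigl(1-\frac1d\Bigr)h(U-v)+\frac{1+\varepsilon}d\,r^{-k}h(U^v),$$
and therefore
$$1-r^{-k}h(U^v)\le d\{1-h(U)\}+\varepsilon.\tag{14}$$

Along any sequence of expansions starting at $U_0$, the left-hand side of (14) at the $n$th step is at most $\varepsilon(1+d+\cdots+d^{n-1})\le\varepsilon d^n$. If $k\ge1$, that side is at least $1-1/r=1/d$. By (12), it follows that *a set obtained from $U_0$ by at most $T+3$ expansions cannot contain both ends of an arc.*

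Fix $v\in U_0$ and $u\in N(v)$; thus $u\notin U_0$. We claim that $u$ lies on no directed cycle of length at most $T+2$. Otherwise, let $u=u_0\to u_1\to\cdots\to u_n=u$ be a shortest such cycle, and take $u'\in N(u)-u_1$. By minimality, $u'$ is not on the cycle. Expanding $U_0$ successively at $v,u_0,\ldots,u_{n-1}$ gives a set containing both $u$ and $u'$, a contradiction. In particular,
$$\text{no directed walk from $u$ of length between $1$ and $T+1$ ends at $u$ or $v$.}\tag{15}$$

For $B\subseteq V$, define
$$W'(B)=P\bigl(A_v\cap A_u\cap G(V\setminus(U_0\cup\{u\}\cup B))\bigr),\qquad g(B)=\frac{r^{-|B|}W'(B)}{W(U_0)}.$$
The choice of $U_0$ gives $g(B)\le r\le2$ for all $B$. Also $W'(\varnothing)\le J(U_0,v)$, so (13) gives $g(\varnothing)\le\varepsilon/d\le\varepsilon$.

Since $v\notin N[u]$, the independence hypothesis for $A_u$ gives
$$\begin{aligned}W'(N(u))&=p\,P\bigl(A_v\cap G(V\setminus(U_0\cup N[u]))\bigr)\\&\ge p\{W(U_0)-W(U_0-v)\}\ \ge\ \frac pd\,W(U_0).\end{aligned}$$
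As $r^d\le4$, we obtain
$$g(N(u))\ge\frac{\ell(d)}{4d}.\tag{16}$$

Now let $t\in B$ be such that $N[t]$ contains neither $u$ nor $v$. Then
$$W'(B)\le W'(B-t)+\lambda W'(B^t).$$
If $t\in U_0$ this is immediate, because $W'(B)=W'(B-t)$. Otherwise it follows just as (13) did, since $A_v\cap A_u$ is determined by events outside $N[t]$. As $|B^t|\le|B|+d-1$, we have
$$g(B)\le(1+\varepsilon)\Bigl\{\Bigl(1-\frac1d\Bigr)g(B-t)+\frac1d\,g(B^t)\Bigr\}.\tag{17}$$

Define random sets $B_0=N(u),B_1,\ldots,B_T$ as follows. If $B_n$ is empty, let $B_{n+1}$ be empty. Otherwise choose $t\in B_n$ by a fixed rule. Let $B_{n+1}=B_n-t$ with probability $1-1/d$, and $B_{n+1}=B_n^t$ with probability $1/d$.

Every chosen $t$ is the end of a walk from $u$ of length between 1 and $T$. So by (15), inequality (17) applies at each step. Until $B_n$ is empty, its size is bounded by the random walk defined at the start of the proof, and hence $P(B_T\ne\varnothing)\le\tau_T$. Therefore
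$$g(N(u))\le(1+\varepsilon)^T\,\mathbb E\,g(B_T)\le(1+\varepsilon)^T(\varepsilon+2\tau_T).$$
Together with (12), this contradicts (16). ∎
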